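\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Prb}{\mathbb{P}}

\title{Homomorphisms from Forests to Graphs without Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finite graph of girth at least 6 which receives a factor of i.i.d.\ homomorphism from the 3-regular tree, and a homomorphism from every finite 3-regular graph of large girth. We then prove that the girth of a factor of i.i.d.\ target is bounded by an absolute constant, which removes the degree assumption from a theorem of Cs\'oka and Vidny\'anszky, and that every continuous target contains a 4-cycle. This settles the measurable and continuous forms of a question of Weilacher, and its Borel form for large girth or large degree. Finally, we answer another of his questions: every 3-regular Borel forest has a Borel homomorphism to the Kneser graph $K(6,2)$.
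\end{abstract}

\maketitle

\section{Introduction}

We study how sparse a finite graph can be if regular forests map to it definably. Let $T_d$ be the $d$-regular tree. A \textit{Borel forest} is an acyclic graph on a standard Borel space whose edge set is Borel.

\begin{definition}
Let $H$ be a finite graph.
\begin{itemize}
\item $H$ is a \textit{Borel target} for $T_d$ if every $d$-regular Borel forest has a Borel homomorphism to $H$.
\item $H$ is an \textit{fiid target} for $T_d$ if some $\mathrm{Aut}(T_d)$-equivariant measurable function of i.i.d.\ vertex labels is almost surely a homomorphism $T_d\to H$.
\end{itemize}
\end{definition}

Borel targets are fiid targets. Two recent results relate these notions to short cycles in $H$.

\begin{theorem}[\cite{CV}]\label{thm:cv}
For each $r$ there is $C_r$ such that no $r$-regular graph of girth at least $C_r$ is an fiid target for $T_3$.
\end{theorem}

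\begin{theorem}[{\cite[Theorem 1.4]{W}}]\label{thm:w}
For each $d$ there are Borel targets for $T_d$ of arbitrarily large odd girth.
\end{theorem}

The homomorphisms in Theorem \ref{thm:w} can be taken continuous, but the targets are full of 4-cycles. Weilacher left open whether the theorem holds for girth in place of odd girth, and singled out the first case.

\begin{question}[{\cite[Question 5]{W}}]\label{q:girth}
Does $T_3$ have a Borel target of girth at least 5?
\end{question}

The question has a well-known finite relative. Ne\v{s}et\v{r}il's Pentagon Problem \cite{Nes} asks whether all 3-regular graphs of large girth map to $C_5$. They do not all map to $C_7$ \cite{Hat}. They do map to the Clebsch graph \cite{DS} and to graphs of large odd girth \cite{HH,DMN}, but these targets contain 4-cycles. We know of no earlier target of girth at least 5 in either the finite or the fiid setting. Our first result provides one for both.

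\begin{theorem}\label{thm:six}
For each $g\in\N$ there is a finite graph $H$ with no 4-cycle and odd girth at least $g$ such that:
\begin{enumerate}
\item every finite 3-regular graph of sufficiently large girth has a homomorphism to $H$;
\item every 3-regular Borel forest has a $\mu$-measurable homomorphism to $H$, for every Borel probability measure $\mu$ on its vertices.
\end{enumerate}
In particular, $T_3$ has an fiid target of girth at least 6.
\end{theorem}

The girth cannot be pushed much further. The constant in Theorem \ref{thm:cv} turns out not to depend on $r$, and regularity is not needed.

\begin{theorem}\label{thm:bound}
Let $d\geq3$ and let $H$ be an fiid target for $T_d$. Then $H$ has girth less than $270$. If $d\geq4\cdot10^6$, then $H$ contains a 4-cycle.
\end{theorem}

So Theorem \ref{thm:w} is false for girth, for every $d\geq 3$. We have not optimized the constants. For continuous homomorphisms we get the exact answer. The graph $S(\Z_2^{*3})$ below is the usual edge-colored 3-regular shift graph, defined in Section \ref{sec:shift}.

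\begin{theorem}\label{thm:cts}
If $S(\Z_2^{*3})$ has a continuous homomorphism to a finite graph $H$, then $H$ contains a 4-cycle.
\end{theorem}

By \cite{Ber}, it follows that no deterministic $O(\log^*n)$-round distributed algorithm maps 3-regular trees to a fixed graph without 4-cycles.

Thus Question \ref{q:girth} has a positive answer for measurable maps and a negative one for continuous maps. Its Borel form has a negative answer if either the girth or the degree is raised enough. We do not settle the Borel form as literally stated, with degree 3 and girth 5. See Section \ref{sec:questions}.

Our last result concerns the \textit{Kneser graph} $K(n,k)$, whose vertices are the $k$-subsets of an $n$-set, with disjoint sets adjacent. Weilacher showed that $K(7,2)$ is a Borel target for $T_3$ and that $K(5,2)$ is not, and asked about $K(6,2)$ \cite[Question 7]{W}.

\begin{theorem}\label{thm:kneser}
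For every $d\geq3$, $K(2d,2)$ is a Borel target for $T_d$. In particular, $K(n,2)$ is a Borel target for $T_3$ if and only if $n\geq6$.
\end{theorem}

\section{Preliminaries}

\subsection{Borel graphs and shifts}\label{sec:shift}

We use the following facts from \cite{KST} without comment. A locally finite Borel graph has a Borel proper $\omega$-coloring and a Borel maximal independent set. If its degrees are at most $\Delta$, it has a Borel proper $(\Delta+1)$-coloring. We make finite choices in a Borel way by using a Borel linear order. A \textit{distance-$r$ coloring} gives different colors to distinct vertices at distance at most $r$.

For a countable group $\Gamma$, let $F(\Gamma)$ be the free part of the shift action of $\Gamma$ on $(2^\omega)^\Gamma$, where $(\gamma x)(\delta)=x(\gamma^{-1}\delta)$. Let $\Z_2^{*d}=\langle a_0,\ldots,a_{d-1}\mid a_i^2=1\rangle$. The graph $S(\Z_2^{*d})$ has vertex set $F(\Z_2^{*d})$ and edges $\{x,a_ix\}$.

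The next statement is obtained by iterating \cite[Theorem 1.6]{Marks} over the free factors.

\begin{theorem}[Marks]\label{thm:marks}
For every Borel map $\kappa:F(\Z_2^{*d})\to d$ there are $i<d$ and $x$ with $\kappa(x)=\kappa(a_ix)=i$.
\end{theorem}

\subsection{The local lemma}

Consider independent uniform variables with values in a fixed finite set, and bad events which each depend on a bounded number of variables. Suppose each event has probability at most $p$ and shares variables with at most $D$ others.

\begin{theorem}[\cite{Ber}]\label{thm:lll}
If the system is Borel and $p(D+1)^8\leq2^{-15}$, then for every Borel probability measure $\mu$ on the set of variables, some $\mu$-measurable assignment avoids all the bad events.
\end{theorem}

For finite systems this follows from the classical local lemma.

\subsection{Entropy}

We write $\Ent$ for Shannon entropy and $I$ for mutual information, with natural logarithms.

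\begin{theorem}[\cite{GH}]\label{thm:gh}
Let $d\geq3$, let $(Z_v)$ be a finite-valued $\mathrm{Aut}(T_d)$-factor of i.i.d., and let $u,v$ be at odd distance $\ell$. Then
\[ I(Z_u;Z_v)\leq\frac{2}{d(d-1)^{(\ell-1)/2}}\Ent(Z_v). \]
\end{theorem}

We also need two classical inequalities. By Pinsker's inequality, the law of $(Z,Z')$ is within total variation distance $\sqrt{I(Z;Z')/2}$ of the product of its marginals. By the Motzkin--Straus theorem \cite{MS}, two i.i.d.\ random vertices of a $K_4$-free graph are adjacent with probability at most $2/3$.

\section{Proof of Theorem \ref{thm:six}}\label{sec:six}

The target will be a random subgraph of the Erd\H{o}s--R\'enyi polarity graph of a projective plane. There a vertex is determined by two of its neighbors, so we cannot color one vertex at a time. Instead we color one short path at a time, in an order that leaves a one-parameter family of colorings for each path. To make such an order possible, we first fold the graph at a sparse set of places.

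Let $G$ be a 3-regular Borel forest, or a finite 3-regular graph whose girth is large compared to all the constants below. Every ball we consider is then a tree.

\subsection{Folding}

Let $U$ be a Borel maximal set of vertices at pairwise distances at least 10. For each $u\in U$ we will choose one neighbor $e(u)$, its \textit{exit}, and call the other two neighbors \textit{pinned}. Let $W$ be the set of pinned vertices.

\begin{claim}\label{c:exits}
There is an absolute constant $R$ such that the exits can be chosen with the following property. For all adjacent $x,y\notin W$, some path $x,y,\ldots$ of length at most $R$ avoids $W$ and ends in $U$. In the Borel case the choice can be made measurably for any given measure.
\end{claim}

\begin{proof}
Let $N$ consist of $U$ and its neighbors. It suffices to treat the case $y\notin N$ with the bound $R-1$. Indeed, if $y\in U$ we are done. If $y=e(u)$ and $x\neq u$, we step to $u$. If $y=e(u)$ and $x=u$, we step to a neighbor of $y$ outside $N$ and apply the main case.

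So let $y\notin N$. A vertex outside $N$ has at most one neighbor in $N$, and no two adjacent vertices outside $N$ both have one. Hence there are at least $2^k$ ways to extend $x,y$ by $2k$ steps outside $N$.

Let $z$ be the end of one such extension. Walk 10 further steps to a vertex $z'$, and take $u\in U$ within distance 9 of $z'$. The geodesic from $z$ to $u$ continues our path without backtracking. Follow it until it first enters $N$, which happens at a neighbor of some $u'\in U$, and then step to $u'$. The resulting path has length at most $2k+21$. If $x\notin W$, it avoids $W$ exactly when its penultimate vertex is $e(u')$. Different extensions lead to different vertices $u'$.

Choose the exits independently and uniformly. All these paths fail with probability at most $(2/3)^{2^k}$, and this event shares variables with $2^{O(k)}$ others. For large $k$, Theorem \ref{thm:lll} applies, and we put $R=2k+22$.
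\end{proof}

In the Borel case, first replace $\mu$ by a quasi-invariant measure dominating it. The exits are then Borel on a conull Borel union of components. We work on that set, where all the remaining steps are Borel. The other components are bipartite, so they can be mapped to an edge of $H$.

Let $G^*$ be obtained by identifying the two pinned neighbors of each $u\in U$, and let $W^*$ be the set of merged vertices. The quotient map is a homomorphism, so it is enough to map $G^*$ to $H$. A cycle of length $n$ in $G^*$ lifts to a cycle of length at most $3n$ in $G$. Thus $G^*$ is again a forest or has large girth.

Vertices of $W^*$ have degree 5, those of $U$ have degree 2, and all others have degree 3. The set $W^*$ is independent, and every vertex has at most one neighbor in it. Put $L=2R+1$.

\begin{claim}\label{c:layers}
The vertices of $G^*$ can be partitioned into paths with at most $L$ vertices, arranged in finitely many layers, so that:
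\begin{enumerate}
\item paths in the same layer are at distance more than $L+3$;
\item every vertex has at most one neighbor in earlier layers.
\end{enumerate}
\end{claim}

\begin{proof}
We remove the layers in reverse order. Take a distance-$10L$ coloring of $G^*$ with finitely many colors, and go through the colors in turn. At each stage we remove a path through each remaining $x\notin W^*$ of the current color.

To define this path, choose two neighbors of $x$ outside $W^*$, or the only such neighbor if $x\in U$. For each chosen neighbor $y$, follow the path $x,y,\ldots$ from Claim \ref{c:exits}. Stop just before the first vertex that was already removed, or at the end if there is none. Let $P$ be the union of these one or two paths.

Each end of $P$ lies in $U$ or has a removed neighbor, so it has at most two remaining neighbors. Hence, if $P\neq\{x\}$, each vertex of $P$ has at most one remaining neighbor outside $P$. If $P=\{x\}$, all the chosen neighbors were already removed, and the same is true.

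The paths removed at one stage are at distance more than $10L-2R>L+3$. After the last color only $W^*$ remains. Remove it as one-vertex paths, again one color at a time.
\end{proof}

\subsection{The target}

Short odd cycles will be excluded by a variant of the construction behind Theorem \ref{thm:w} and \cite{HH,DMN}.

\begin{claim}\label{c:types}
There are a finite graph $B$ of odd girth at least $g$, depending only on $g$, and a Borel homomorphism $t:G^*\to B$.
\end{claim}

\begin{proof}
Let $h=\max(g,1)$, and let $\lambda$ be a distance-$(2h+1)$ coloring of $G^*$ with $n=n(g)$ colors. The vertices of $B$ are the vectors in $\{0,\ldots,h\}^n$ with some coordinate equal to $0$. Two vectors are adjacent if, in each coordinate, they differ by exactly 1 or both equal $h$.

Along a closed walk of odd length, every coordinate must take a step from $h$ to $h$. Some coordinate also takes the value $0$, so the walk has length at least $2h+1$.

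Put $t(x)_j=\min(h,\operatorname{dist}(x,\lambda^{-1}(j)))$. At most one vertex of color $j$ lies within distance $h$ of a given edge, and its distances to the two endpoints differ by 1. So $t$ is a homomorphism.
\end{proof}

For a prime $q$, let $\Pi_q$ be the set of points of the projective plane over $\mathbb F_q$. Write $x\perp y$ if $x$ and $y$ are orthogonal for the standard bilinear form. Each set $x^\perp$ is a line with $q+1$ points, and two distinct points have exactly one common orthogonal point. Put $K=2L\cdot5^{L+4}$.

\begin{lemma}\label{lem:plane}
For large $q$ there is a map $\tau:\Pi_q\to V(B)$ with the following property. Let $n\leq L$ and $t_1,\ldots,t_n\in V(B)$. Let $s_1,\ldots,s_n\in\Pi_q$ be distinct, with $s_i\not\perp s_{i+1}$ for $i<n$. Then there are more than $K$ pairwise disjoint tuples $(x_1,\ldots,x_n)$ of distinct points such that
\[ x_i\perp s_i,\qquad x_i\perp x_{i+1},\qquad \tau(x_i)=t_i. \]
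\end{lemma}

\begin{proof}
Since $s_i\not\perp s_{i+1}$, orthogonality is a bijection between the lines $s_i^\perp$ and $s_{i+1}^\perp$. So exactly $q+1$ tuples satisfy the first two conditions, and their $i$th coordinates enumerate $s_i^\perp$.

Discard those with $x_i\perp s_j$ for some $j\neq i$. Each pair $(i,j)$ eliminates one tuple, so at least $q+1-L^2$ remain. No point occurs twice among the remaining tuples.

Choose $\tau$ uniformly at random. The remaining tuples satisfy the third condition independently, each with probability at least $|V(B)|^{-L}$. The probability that at most $K$ of them do so is exponentially small in $q$. The number of choices of $n$, $(s_i)$ and $(t_i)$ is polynomial in $q$, so a union bound finishes the proof.
\end{proof}

Let $H$ have vertex set $\Pi_q$, with $x$ adjacent to $y$ if $x\perp y$ and $\tau(x)$ is adjacent to $\tau(y)$ in $B$. It has no 4-cycle, since two distinct points have only one common orthogonal point. It is loopless and has odd girth at least $g$, since $\tau$ is a homomorphism to $B$.

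We define $f:V(G^*)\to\Pi_q$ one layer at a time, so that $\tau\circ f=t$ and adjacent vertices receive orthogonal points. We also maintain two conditions.
\begin{itemize}
\item[(a)] Distinct colored vertices at distance at most $L+3$ receive distinct points.
\item[(b)] If two colored vertices are joined by a path of length 3 whose interior is uncolored, their points are not orthogonal.
\end{itemize}
By Claim \ref{c:layers}(1), the paths of a layer can be treated independently. Let $v_1,\ldots,v_n$ be one of them.

If $v_i$ has a colored neighbor, this neighbor is unique by Claim \ref{c:layers}(2), and we let $s_i$ be its point. These points are distinct by (a), and consecutive ones are not orthogonal by (b). For each other $i$, choose $s_i$ distinct from the other $s_j$, distinct from the points of all colored vertices within distance 3 of $v_i$, and not orthogonal to $s_{i\pm1}$. This excludes only $O(q)$ points.

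Apply Lemma \ref{lem:plane} with $t_i=t(v_i)$. We want to put $f(v_i)=x_i$.
\begin{itemize}
\item To preserve (a), $x_i$ must differ from $f(z)$ for each colored $z$ within distance $L+3$ of $v_i$. Each pair $(i,z)$ rules out at most one tuple.
\item To preserve (b), it suffices that $x_i\not\perp f(z)$ for each colored $z$ at distance exactly 3 from $v_i$. We have $f(z)\neq s_i$, by (a) or by the choice of $s_i$. So $s_i^\perp\cap f(z)^\perp$ is a single point, and again $(i,z)$ rules out at most one tuple.
\end{itemize}
At most $K$ tuples are ruled out, so we can use one that remains. For two vertices on the new path, (a) holds because the $x_i$ are distinct, and (b) is vacuous.

After the last layer, $f$ is a homomorphism to $H$. This proves (1) and (2). For the last sentence of the theorem, take $g=7$ and apply (2) to the Bernoulli graphing of $T_3$. \qed

\section{Proof of Theorem \ref{thm:bound}}

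As in \cite{CV}, we use entropy. With no bound on the degrees of $H$, a homomorphism can carry a great deal of useless entropy, for instance by choosing among many leaves with a common neighbor. The following proposition removes it by sliding colors along $H$.

\begin{prop}\label{prop:entropy}
Let $\ell$ be odd and let $H$ be a finite graph. Assume that $H$ has girth greater than $4\ell$, or that $\ell=1$ and $H$ has no 4-cycle. Let $(X,X')$ be an exchangeable pair of random vertices which are almost surely joined by a walk of length $\ell$. Then some function $\psi$ on $V(H)$ satisfies
\[ I(\psi(X);\psi(X'))>\varepsilon\Ent(\psi(X)),\qquad\text{where }\varepsilon=(2\cdot10^6\ell^2)^{-1}. \]
\end{prop}

\begin{proof}
Suppose not. Put $\beta=1/20$, $\delta=1/(20\ell)$ and $\gamma=\beta^2\delta=1/(8000\ell)$. We maintain:
\begin{itemize}
\item maps $\phi:V(H)\to V(H)\cup\{*\}$ and $s:V(H)\to\Z_2$;
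\item a symmetric set of \textit{live} pairs $(a,b)$, with $\phi(a),\phi(b)\neq*$;
\item for each live pair, a non-backtracking walk $W(a,b)$ from $\phi(a)$ to $\phi(b)$. Its length is at most $\ell$ and is congruent to $1+s(a)+s(b)$ mod 2, and $W(b,a)$ is its reverse.
\end{itemize}
Initially $\phi$ is the identity, $s=0$, and the live pairs are those in the support of $(X,X')$. Their walks are obtained by cancelling backtracks. A live pair with $\phi(a)=\phi(b)$ always has the trivial walk, because $H$ has no cycle of length at most $\ell$. Whenever we kill a pair, we also kill its reverse.

Write $w(y)=\Prb(\phi(X)=y)$ and $v(y)=\Prb(\phi(X)=y,\ (X,X')\text{ live})$. Apply the following operations at vertices $y\in V(H)$ for as long as possible.

\smallskip
\textit{Erasing.} If $v(y)<\beta w(y)$, kill all pairs $(a,b)$ with $\phi(a)=y$, and reset $\phi$ to $*$ on $\phi^{-1}(y)$.

\smallskip
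\textit{Sliding.} Suppose the live pairs whose walks start with some edge $yz$, leaving $y$, have probability greater than $(1-\delta)v(y)$. Kill the other live pairs $(a,b)$ with $\phi(a)=y$. For every $a\in\phi^{-1}(y)$, reset $\phi(a)$ to $z$ and flip $s(a)$. Shorten the surviving walks which start or end at $y$ by deleting that edge.

\smallskip
The process stops, since erasing enlarges $\phi^{-1}(*)$ and sliding decreases the total length of the walks. Erasing kills probability at most $2\beta$ in total. A slide kills probability at most $2\delta v(y)$ and lowers the expected live length by at least $2(1-\delta)v(y)$. That expectation starts at no more than $\ell$, so sliding kills at most $\delta\ell/(1-\delta)\leq1/10$ in total. At the end, therefore,
\begin{equation}\label{eq:live}
\Prb((X,X')\text{ is live})\geq4/5.
\end{equation}

Let $Y=\phi(X)$ and $Y'=\phi(X')$. We show that $Y$ has bounded entropy. Take two copies of $(X,X')$ which are conditionally independent given $Y$, and let $Y_1,Y_2$ be the corresponding copies of $Y'$. Let $E$ be the event that both copies are live and their walks do not start with the same edge. Trivial walks are allowed here. Since neither operation applies,
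\[ \Prb(E\mid Y=y)\geq\beta\cdot\beta\delta=\gamma\qquad\text{for all } y\neq* \text{ with } w(y)>0. \]

On $E$, the two walks join to form a non-backtracking walk from $Y_1$ through $Y$ to $Y_2$, of length at most $2\ell$. By our assumption on $H$, such a walk is determined by its endpoints and its length. Let $J$ record whether $E$ occurs and, if so, the two lengths. On $E$, the triple $(J,Y_1,Y_2)$ determines $Y$. By Gibbs' inequality,
\begin{align*}
\Ent(Y\mid Y_1,Y_2)&\leq\Ent(J)+\sum_y\Prb(Y=y,\ E^c)\log\frac1{w(y)}\\
&\leq\log\big((\ell+1)^2+1\big)+\Ent(Y)-\gamma(\Ent(Y)-1).
\end{align*}
The last step uses $w(*)\log(1/w(*))\leq1$. Hence $I(Y;Y_1,Y_2)\geq\gamma\Ent(Y)-3\ell$. On the other hand, conditional independence gives
\[ I(Y;Y_1,Y_2)\leq2I(Y;Y')\leq2\varepsilon\Ent(Y)\leq\tfrac{\gamma}{2}\Ent(Y). \]
So $\Ent(Y)\leq6\ell/\gamma=48000\ell^2$.

Now let $Z=(Y,s(X))$ and $Z'=(Y',s(X'))$. Then $\Ent(Z)\leq50000\ell^2$, so $I(Z;Z')\leq1/40$. Thus $(Z,Z')$ is within total variation distance $\sqrt{1/80}<2/15$ of an independent pair.

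Join $(y,i)$ to $(y',i')$ if $H$ has a walk from $y$ to $y'$ whose length is at most $\ell$ and congruent to $1+i+i'$ mod 2. Pairs involving $*$ are isolated. This graph is loopless and $K_4$-free. Indeed, in the large girth case a triangle would give a closed walk in $H$ of odd length at most $3\ell$. For $\ell=1$ the graph consists of two copies of $H$ joined by a matching, together with isolated vertices.

By the Motzkin--Straus theorem, $Z$ and $Z'$ are adjacent with probability less than $2/3+2/15=4/5$. But they are adjacent whenever $(X,X')$ is live. This contradicts \eqref{eq:live}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $X,X'$ be the values of an fiid homomorphism $T_d\to H$ at two vertices at distance $\ell$. This pair is exchangeable, and composing the homomorphism with any $\psi$ gives an fiid process. If $H$ satisfies the hypothesis of Proposition \ref{prop:entropy}, Theorem \ref{thm:gh} therefore gives
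\[ d(d-1)^{(\ell-1)/2}<4\cdot10^6\ell^2. \]
For $\ell=67$ this fails for every $d\geq3$, so $H$ has girth at most $268$. For $\ell=1$ it fails once $d\geq4\cdot10^6$, so in that case $H$ has a 4-cycle.
\end{proof}

\section{Proof of Theorem \ref{thm:cts}}

We use round elimination \cite{Bra}. Our fixed point extends the one for 3-coloring in \cite{BBKO}, with subsets of three colors replaced by flats of a projective plane. Producing fixed points from lattice operations is the method of \cite{BBKOS}.

Suppose that $c:S(\Z_2^{*3})\to H$ is a continuous homomorphism and that $H$ has no 4-cycle.

\subsection{Flats}

We first complete $H$ freely, as in the construction of infinite friendship graphs \cite{CKRD}. For each pair of distinct vertices with no common neighbor, add a new vertex adjacent to both. This creates no 4-cycle. After $\omega$ repetitions we have a countable graph $P\supseteq H$ in which any two distinct vertices have exactly one common neighbor.

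Each new vertex has only two earlier neighbors, so $P$ has a proper coloring with some finite number $m$ of colors. Fix one.

Call the neighborhoods $N(a)$ \textit{lines}. Each line has at least two points and is a proper subset of $V(P)$. Two distinct lines meet in exactly one point. The \textit{flats} are $\emptyset$, the singletons, the lines and $V(P)$. They are closed under intersection, so every set has a \textit{span}, the least flat containing it.

Write $A\perp A'$ if every vertex of $A$ is adjacent to every vertex of $A'$. The common neighborhood of any set is a flat. Hence $A\perp A'$ implies $\operatorname{span}A\perp\operatorname{span}A'$.

\begin{definition}
A triple $(S_0,S_1,S_2)$ of flats is \textit{valid} if all three contain a common point, or two of them contain a common line, or one of them is $V(P)$.
\end{definition}

Validity is preserved when flats are enlarged, and a valid triple has a nonempty entry.

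\begin{claim}\label{c:meet}
If $(S_0,S_1,S_2)$ and $(S_0',S_1,S_2)$ are valid, so is $(S_0\cap S_0',S_1,S_2)$. The same holds in the other coordinates.
\end{claim}

\begin{proof}
If $S_1,S_2$ contain a common line, or one of them is $V(P)$, every first entry works. Otherwise $|S_1\cap S_2|\leq1$. If $S_1\cap S_2=\{p\}$, a first entry works exactly when it contains $p$. If $S_1\cap S_2=\emptyset$, at most one of $S_1,S_2$ is a line. A first entry then works exactly when it contains that line, or equals $V(P)$ if there is no such line. In each case the condition is that the first entry contain a fixed set.
\end{proof}

\subsection{Eliminating rounds}

We restrict $c$ to a compact space of the kind introduced in \cite{BCG}. Let $\Lambda=\Z_2^{*3m}$, with generators $b_{i,j}$ for $i<3$ and $j<m$. Put
\[ Y=\prod_{\gamma\in\Lambda\setminus\{1\}}\{y\in3^\Lambda: y(\delta)\neq y(\delta\gamma)\text{ for all }\delta\}. \]
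This is a compact zero-dimensional metrizable space on which $\Lambda$ acts freely by shifting. We identify it with a closed subset of $2^\omega$. Borel 3-colorings of the graphs with edges $\{x,\gamma x\}$ give a Borel equivariant map $F(\Lambda)\to Y$.

Let $\Gamma=\Z_2^{*3}$. Let $X$ be the set of $z\in Y^\Gamma$ such that
\[ z(\delta a_i)\in\{b_{i,j}z(\delta):j<m\}\qquad\text{for all }\delta\in\Gamma,\ i<3. \]
Reduced words in $\Gamma$ give reduced words in $\Lambda$, so each such $z$ is injective. Thus $X$ is a compact invariant subset of $F(\Gamma)$.

Let $B_r$ be the ball of radius $r$ about $1\in\Gamma$. An \textit{$r$-solution} is a Borel assignment of a valid triple $(S_0(z),S_1(z),S_2(z))$ to each $z\in X$, depending only on $z|B_r$, such that
\[ S_i(z)\perp S_i(a_iz)\qquad\text{for all } z\in X,\ i<3. \]
By compactness, $S_i(z)=\{c(z)\}$ is an $r$-solution for some $r$.

\begin{claim}
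If there is an $(r+1)$-solution, then there is an $r$-solution.
\end{claim}

\begin{proof}
Let $(S_i)$ be an $(r+1)$-solution, and put $E_i=B_r\cup a_iB_r\subseteq B_{r+1}$. Define
\begin{align*}
U_i(z)&=\operatorname{span}\bigcup\{S_i(z'):z'\in X,\ z'|E_i=z|E_i\},\\
S_i'(z)&=\bigcap\{U_i(z'):z'\in X,\ z'|B_r=z|B_r\}.
\end{align*}
Both operations involve only finitely many restrictions to $B_{r+1}$, so these maps are Borel.

Given $z|E_i$, the extensions to $B_{r+1}$ and to $a_iB_{r+1}$ lie on opposite sides of the edge $\{1,a_i\}$. Any two of them can be combined in one element of $X$. So every flat used in defining $U_i(z)$ is orthogonal to every flat used in defining $U_i(a_iz)$. It follows that $U_i(z)\perp U_i(a_iz)$, and hence $S_i'(z)\perp S_i'(a_iz)$.

Given $z|B_r$, the extensions to $E_0$, $E_1$ and $E_2$ can also be chosen independently. Every choice gives a triple $(U_0,U_1,U_2)$ which enlarges a valid triple, and so is valid. Applying Claim \ref{c:meet} in each coordinate in turn shows that $(S_0'(z),S_1'(z),S_2'(z))$ is valid.
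\end{proof}

We therefore have a $0$-solution. It assigns a valid triple to each $y\in Y$, with $S_i(y)\perp S_i(b_{i,j}y)$ for all $i,j$. Choose in a Borel way an index $i(y)$ and a point $p(y)\in S_{i(y)}(y)$. Let $j(y)<m$ be the color of $p(y)$.

Pull back the map $y\mapsto(i(y),j(y))$ to $F(\Lambda)$ and apply Theorem \ref{thm:marks}. We obtain $i,j,y$ such that $y$ and $b_{i,j}y$ are both sent to $(i,j)$. Then $p(y)$ and $p(b_{i,j}y)$ are adjacent in $P$ and have the same color, a contradiction. \qed

\section{Proof of Theorem \ref{thm:kneser}}

It suffices to treat $d=3$. For larger $d$, remove $d-3$ Borel maximal independent sets in succession and give each two new colors. The remaining forest has maximum degree at most 3, and so embeds in a 3-regular Borel forest.

Let $G$ be a 3-regular Borel forest. As in the proof for $K(7,2)$ in \cite{W}, we start with a Borel maximal independent set $I$, so that $G-I$ has maximum degree at most 2. The new idea is to let the color of $m\in I$ vary. It will be $\{0,j(m)\}$ for some $j(m)\in[5]=\{1,\ldots,5\}$. The other vertices will receive \textit{pairs}, meaning 2-subsets of $[5]$.

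\begin{lemma}\label{lem:path}
Let $e,e',j_1,\ldots,j_n\in[5]$. Call this data \emph{solvable} if there are pairs $A_1,\ldots,A_n$ with
\[ j_i\notin A_i,\qquad A_i\cap A_{i+1}=\emptyset,\qquad e\notin A_1,\qquad e'\notin A_n. \]
If all the data except $j_i$ is fixed, then at most one value of $j_i$ makes it unsolvable.
\end{lemma}

\begin{proof}
Call a family of pairs \textit{large} if it contains all pairs avoiding some color, or all pairs meeting some fixed pair.

Let $\mathcal A$ be large and let $j\in[5]$. We claim that the family $\mathcal A'$ of pairs disjoint from some $A\in\mathcal A$ with $j\notin A$ is large.
\begin{itemize}
\item Suppose $\mathcal A$ contains all pairs avoiding $p$. Take a 3-set $T\subseteq[5]\setminus\{p,j\}$. Every pair meeting $[5]\setminus T$ is disjoint from a pair inside $T$, and so lies in $\mathcal A'$.
\item Suppose $\mathcal A$ contains all pairs meeting $Q$. Take $p\in Q\setminus\{j\}$. Every pair avoiding $p$ is disjoint from one of the three pairs $\{p,t\}$ with $t\notin\{p,j\}$, and so lies in $\mathcal A'$.
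\end{itemize}

By induction, the pairs $A_i$ compatible with the constraints to the left of position $i$ form a large family. So do those compatible with the constraints to the right. Checking the three cases shows that any two large families share at least three pairs. A bad value of $j_i$ lies in all the shared pairs, and two distinct pairs have at most one common element.
\end{proof}

The lemma applies to each finite component of $G-I$. Any neighbor of the component in $I$ can play the role of $j_i$.

An infinite component with a distinguished vertex can be colored greedily for any choice of $j$. We start at that vertex, or at the endpoint of a ray, and each later vertex has at most three forbidden colors. It remains to cut the bi-infinite components, which we call \textit{lines}, into finite pieces.

Each vertex $x$ on a line has a unique neighbor $m(x)\in I$. By the marker lemma \cite[Lemma 6.7]{KM}, there is a Borel $\N$-valued function $h$ on the union of the lines which is unbounded on each line. Let $\lambda:I\to\{0,\ldots,M-1\}$ be the restriction of a Borel distance-3 coloring, and put
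\[ \kappa(m)=\lambda(m)+M\cdot\max\big(\{0\}\cup\{h(x):x\text{ on a line},\ m(x)=m\}\big). \]
Write $\kappa(x)=\kappa(m(x))$. Then $\kappa$ is unbounded on each line and differs at consecutive vertices.

Call $x$ a \textit{candidate} if $\kappa(x)$ is less than the maximum of $\kappa$ over its two neighbors on the line. Call this maximum its \textit{weight}. On a given line, let $w$ be the least weight of a candidate. Let $C$ be the set of candidates of weight $w$, and let $A=\{x:\kappa(x)>w\}$. Both sets are nonempty.

If $A$ or $C$ is bounded in some direction, its extreme points let us distinguish a vertex in a Borel way, and we treat the line greedily. Otherwise, choose one point of $C$ from each maximal interval which is disjoint from $A$ and meets $C$. Call the chosen points \textit{cuts}. A cut and its two neighbors on the line form a \textit{triple}, which lies inside the same interval. The cuts divide the line into finite \textit{segments}, each of which meets $A$.

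We will choose $j$ to meet the following requirements.
\begin{enumerate}
\item If $x$ is a cut and $x'$ is adjacent to it on the line, then $j(m(x))\neq j(m(x'))$.
\item Each finite component of $G-I$ and each segment is solvable.
\end{enumerate}
Requirement (2) for segments is interpreted as follows. Given (1), assign to a cut $x$ with line neighbors $x',x''$ the least pair which contains $j(m(x'))$ and $j(m(x''))$ and avoids $j(m(x))$. The vertex $x'$ must then avoid just one color besides $j(m(x'))$, and likewise for $x''$. These colors serve as $e$ and $e'$ in Lemma \ref{lem:path}.

Each requirement involves finitely many vertices of $I$. For a segment these are the $m(x)$ with $x$ in the segment or in one of the two adjoining triples. Each vertex is involved in finitely many requirements, so there is a Borel $\lambda':I\to\omega$ which is injective on the vertices of each requirement. Define $j$ by recursion on $(\kappa,\lambda')$ in the lexicographic order, and charge each requirement to its last vertex.

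The last vertex of a segment's requirement is $m(x)$ for some $x\in A$, so $x$ is not in a triple. By that time the pairs at both cuts are known. Each requirement therefore forbids at most one value at its last vertex, by Lemma \ref{lem:path} in case (2).

Moreover, $m\in I$ is charged at most once through each of its three neighbors $x$.
\begin{itemize}
\item If $x$ is not in a triple, the only possible charge comes from its finite component or segment.
\item If $x$ is an outer vertex of a triple, the only possible charge is one instance of (1).
\item If $x$ is a cut, it is involved in two instances of (1). Since it is a candidate, $m$ is not last in both.
\end{itemize}
So at most three of the five values are forbidden, and the recursion goes through.

Finally, color the finite components and segments using (2), and the other components greedily. This gives a Borel homomorphism to $K(6,2)$. For $n\leq5$ the graph $K(n,2)$ is 3-colorable, so it is not a Borel target for $T_3$ by Theorem \ref{thm:marks}. \qed

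\section{Further questions}\label{sec:questions}

Question \ref{q:girth} now lies between Theorems \ref{thm:six} and \ref{thm:cts}, and neither proof decides it. The layers in Claim \ref{c:layers} give a proper 3-coloring, so by Theorem \ref{thm:marks} they cannot always be chosen Borel. In the other direction, round elimination fixed points do not in general rule out Borel solutions \cite[Section 6]{GV}. We expect a negative answer, even if triangles are allowed.

\begin{question}
Does every Borel target for $T_3$ contain a 4-cycle?
\end{question}

By Theorems \ref{thm:six} and \ref{thm:bound}, the largest girth of an fiid target for $T_3$ is between 6 and 269.

\begin{question}
Does $T_3$ have an fiid target of girth at least 7?
\end{question}

\end{document}
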